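\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dx}[1][x]{\,\mathrm{d}#1}
\newcommand{\Ld}{L^2_\diamond(\Sigma)}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newenvironment{proof}[1][Proof]{\paragraph{#1.}}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Factorization Method in Electrical Impedance Tomography
without the definiteness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Factorization Method of Kirsch, Br\"uhl and Hanke locates conductivity
inclusions by testing whether dipole potentials lie in the range of
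$|\Lambda(\sigma)-\Lambda(1)|^{1/2}$. It has been a long-standing open question
whether this test is correct when more conductive and less conductive inclusions
are present at the same time. We prove that it is correct in simply connected planar
domains, for separated inclusions of arbitrary shape with bounded measurable contrast.
In any dimension we prove it for smooth separated inclusions and all contrast levels
outside a set of Hausdorff dimension zero. Outside such a set, a variant of the test
also identifies inclusions whose contrast changes sign in an arbitrary way. All
results hold for data on an arbitrarily small part of the boundary.
\end{abstract}

\section{Introduction}

We study the detection of an unknown region $D$ inside a body $\Omega\subset\R^d$
in which the coefficient of the equation
\begin{equation}\label{eq:EIT}
\nabla\cdot(\sigma\nabla u)=0\quad\text{in }\Omega
\end{equation}
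differs from the background value $1$. This is the shape reconstruction problem of
Electrical Impedance Tomography (EIT). Currents are applied and voltages are recorded
on a boundary part $\Sigma$, so the data is the local Neumann-to-Dirichlet operator
$\Lambda(\sigma)$.

One of the best known non-iterative approaches to this problem is the Factorization
Method. It was introduced by Kirsch \cite{Kirsch} in inverse scattering and carried
over to EIT by Br\"uhl and Hanke \cite{Bruehl,BruehlHanke}. With the boundary
voltage $\varphi_z$ of a dipole placed at $z$, it rests on the range criterion
\begin{equation}\label{eq:FM}
z\in D\quad\text{if and only if}\quad
\varphi_z\in\Ran\bigl(|\Lambda(\sigma)-\Lambda(1)|^{1/2}\bigr).
\end{equation}
The criterion has been proven in great generality \cite{GebauerHyvonen,HarrachFM}
under the \emph{definiteness assumption} that $\sigma\geq1$ everywhere or
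$\sigma\leq1$ everywhere. Already two discs, one with $\sigma>1$ and one with
$\sigma<1$, violate this assumption. Whether \eqref{eq:FM} survives in such a
situation is a long-standing open problem, cf.\ the discussion in \cite{HarrachFM}
and, for its counterpart in scattering theory, \cite{KirschGrinberg}.

The obstacle is easy to describe. In the indefinite case
$\Lambda(\sigma)-\Lambda(1)=A-B$, where $A$ and $B$ are positive operators that
belong to the two types of inclusions. The known theory characterizes $D$ through
$A+B$, but the test uses $|A-B|$, and in general neither of these operators controls
the other. For example, if $A$ and $B$ are the orthogonal projections on two lines
in $\R^2$ that meet at a small angle $\vartheta$, then $A+B$ has the eigenvalues
$1\pm\cos\vartheta$, whereas $|A-B|$ is $\sin\vartheta$ times the identity.

In this work we rule out such cancellations. Our main result in the plane is the
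estimate
\[
c\int_\Omega|\sigma-1|\,|\nabla u_1^g|^2\dx
\leq\bigl\langle|\Lambda(\sigma)-\Lambda(1)|\,g,g\bigr\rangle
\leq C\int_\Omega|\sigma-1|\,|\nabla u_1^g|^2\dx ,
\]
where $u_1^g$ is the background potential for the current $g$, cf.\
Theorem~\ref{thm:plane}. It holds whenever the two types of inclusions are separated
from each other, and it implies \eqref{eq:FM}. No regularity of the inclusions or of
the contrast is needed for the estimate, and the method need not know where the
inclusions of either type lie.

We then turn to arbitrary dimension $d\geq2$ and multiply the negative part of
$\sigma-1$ by a parameter $t$. For all $t$ outside a set of Hausdorff dimension
zero, we prove \eqref{eq:FM} for smooth separated inclusions, cf.\
Theorem~\ref{thm:smooth}. For the same $t$, and with no condition on the sign of
$\sigma-1$, we prove that
\[
z\in D\quad\text{if and only if}\quad
\varphi_z\in\Ran\bigl(|\Lambda(\sigma)-\Lambda(1)|^{\alpha}\bigr)
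\ \text{ for all }0<\alpha<\tfrac12 ,
\]
cf.\ Theorem~\ref{thm:general}. This amounts to comparing the decay rate of the
eigenvalues with that of the Fourier coefficients of $\varphi_z$, which is also the
principle of the numerical implementation in \cite{BruehlHanke}.

Our answer is thus complete for separated inclusions in the plane, but not in
dimension $d\geq3$, where we do not know whether exceptional values of $t$ occur for
separated inclusions. For nested inclusions they do occur, cf.\
Remark~\ref{rem:neutral}. We do not treat noisy data or scattering problems.

We now comment on related work and on the sources of our arguments. Grinberg and
Kirsch \cite{GrinbergKirsch} and Schmitt \cite{Schmitt} handle both types of
inclusions by modifying the measured operator. This requires a-priori known regions
that separate the two types. The monotonicity method of Harrach and Ullrich
\cite{HarrachUllrich} detects indefinite inclusions without such knowledge, cf.\
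also \cite{GardeStaboulis} and the recent extension \cite{GJZ}, but it is a different
test and gives no information on \eqref{eq:FM}. To our knowledge, the unmodified
criterion has not been justified before in the presence of both types of inclusions.

Our starting point is the idea of Harrach \cite{HarrachLip}. He bounds the norm of
an indefinite difference of Neumann-to-Dirichlet operators from below, by applying
the monotonicity inequalities of \cite{KangSeoSheen,Ikehata} in both directions and
selecting one sign with localized potentials \cite{Gebauer}. We use these two tools
to bound the operator modulus instead of the norm. For this we have to keep track of
the cost of localization, which we do as in the quantitative Runge approximation of
R\"uland and Salo \cite{RulandSalo}. Lemma~\ref{lem:abstract} is a variant of
criteria from the theory of indefinite Sturm--Liouville problems and of square
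roots of operators \cite{Beals,Curgus,AMN}. The removal of a small set of parameters
is modelled on spectral averaging for random Schr\"odinger operators
\cite{Wegner,SimonWolff}.

Section~\ref{sec:plane} contains the planar result. We state it in
subsection~\ref{sub:setting}, collect the tools in subsection~\ref{sub:tools} and
prove it in subsection~\ref{sub:proofplane}. Section~\ref{sec:general} treats
arbitrary dimensions in the same order.

\section{The range criterion in the plane}\label{sec:plane}

\subsection{Setting and main result}\label{sub:setting}

Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded domain with smooth boundary
and outer normal $\nu$, and $\Sigma\subseteq\partial\Omega$ is non-empty and
relatively open. We write $L^\infty_+(\Omega)$ for the bounded measurable functions
with positive essential infimum. $\Ld$ is the space of real $L^2(\Sigma)$-functions
with mean zero, with scalar product $\langle\cdot,\cdot\rangle$ and norm
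$\norm{\cdot}$. For $\sigma\in L^\infty_+(\Omega)$ and $g\in\Ld$, let
$u_\sigma^g\in H^1(\Omega)$ be the solution of
\begin{equation}\label{eq:var}
\int_\Omega\sigma\nabla u_\sigma^g\cdot\nabla w\dx=\int_\Sigma gw\dx[s]
\quad\text{for all }w\in H^1(\Omega)
\end{equation}
that has mean zero on $\Sigma$. Then $\Lambda(\sigma)g:=u_\sigma^g|_\Sigma$ defines a
compact self-adjoint operator on $\Ld$.

We fix a unit vector $e\in\R^d$. For $z\in\Omega$, let $\Phi_z$ be the solution of
$\Delta\Phi_z=e\cdot\nabla\delta_z$ in $\Omega$, $\partial_\nu\Phi_z=0$ on
$\partial\Omega$, with mean zero on $\Sigma$. Its trace $\varphi_z:=\Phi_z|_\Sigma$
satisfies
\begin{equation}\label{eq:dipole}
\langle\varphi_z,g\rangle=e\cdot\nabla u_1^g(z)\quad\text{for all }g\in\Ld .
\end{equation}

\begin{definition}\label{def:inclusion}
Let $\sigma=1+\kappa\in L^\infty_+(\Omega)$, and let
$\kappa_\pm:=\max\{\pm\kappa,0\}$.
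\begin{enumerate}[(a)]
\item A non-empty open set $D$ is called the \emph{inclusion} of $\sigma$ if
$\overline D\subset\Omega$, $\Omega\setminus\overline D$ is connected, $\kappa=0$
a.e.\ outside $D$, and each point of $D$ has a neighborhood on which
$|\kappa|^{-\epsilon}$ is integrable for some $\epsilon>0$.
\item The inclusion is called \emph{separated} if $D=D_+\cup D_-$ with open sets
$D_\pm$ that have disjoint closures, $\kappa>0$ a.e.\ in $D_+$ and $\kappa<0$ a.e.\
in $D_-$.
\end{enumerate}
\end{definition}

The sets $D$ and $D_\pm$ may have many components. The integrability condition holds
if $|\kappa|$ is locally bounded from below in $D$, and it also allows $\kappa$ to
pass through zero with non-vanishing gradient. From now on, $\sigma=1+\kappa$ is a
fixed conductivity with inclusion $D$, and we abbreviate
\[
[g]:=\Bigl(\int_\Omega|\kappa|\,|\nabla u_1^g|^2\dx\Bigr)^{1/2}.
\]
Clearly $[g]\leq C\norm g$. Since $u_1^g$ is analytic, $[g]=0$ only holds for $g=0$.
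The letters $c$ and $C$ denote positive constants that do not depend on the currents,
and $X\asymp Y$ means $cX\leq Y\leq CX$.

\begin{theorem}\label{thm:plane}
Let $d=2$, let $\Omega$ be simply connected, and let the inclusion be separated. Then
\begin{equation}\label{eq:main}
\bigl\langle|\Lambda(\sigma)-\Lambda(1)|\,g,g\bigr\rangle\asymp[g]^2
\quad\text{for all }g\in\Ld .
\end{equation}
In particular, $\Lambda(\sigma)-\Lambda(1)$ is injective, and for all
$z\in\Omega\setminus\partial D$
\[
z\in D\quad\text{if and only if}\quad
\varphi_z\in\Ran\bigl(|\Lambda(\sigma)-\Lambda(1)|^{1/2}\bigr).
\]
\end{theorem}
The proof is given in subsection~\ref{sub:proofplane}.

\subsection{Monotonicity and localized potentials}\label{sub:tools}

The results of this subsection hold for all $d\geq2$ and do not require separation.
We begin with the monotonicity inequalities.

\begin{lemma}\label{lem:mono}
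For $\sigma_1,\sigma_2\in L^\infty_+(\Omega)$ and $g\in\Ld$,
\[
\int_\Omega(\sigma_2-\sigma_1)|\nabla u_{\sigma_2}^g|^2\dx
\leq\langle(\Lambda(\sigma_1)-\Lambda(\sigma_2))g,g\rangle
\leq\int_\Omega\frac{\sigma_2}{\sigma_1}(\sigma_2-\sigma_1)
|\nabla u_{\sigma_2}^g|^2\dx .
\]
\end{lemma}
\begin{proof}
See \cite{KangSeoSheen,Ikehata} or \cite[Lemma~3.1]{HarrachUllrich}.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\tau\in L^\infty_+(\Omega)$ with $|\tau-1|\leq C|\kappa|$. Then, for all
$g,h\in\Ld$,
\begin{align}
\norm{u_\tau^g-u_1^g}_{H^1(\Omega)}^2&\leq C\int_\Omega|\tau-1|\,|\nabla u_1^g|^2\dx,
\label{eq:scattered}\\
\int_\Omega|\kappa|\,|\nabla u_\tau^g|^2\dx&\asymp[g]^2,\label{eq:equiv}\\
\langle(\Lambda(\tau)-\Lambda(1))h,g\rangle
&=-\int_\Omega(\tau-1)\nabla u_1^h\cdot\nabla u_\tau^g\dx .\label{eq:identity}
\end{align}
In particular, $|\langle(\Lambda(\tau)-\Lambda(1))h,g\rangle|\leq C[g][h]$.
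\end{lemma}
\begin{proof}
Let $w=u_\tau^g-u_1^g$. By \eqref{eq:var},
\[
\int_\Omega\tau|\nabla w|^2\dx=-\int_\Omega(\tau-1)\nabla u_1^g\cdot\nabla w\dx,
\qquad
\int_\Omega|\nabla w|^2\dx=-\int_\Omega(\tau-1)\nabla u_\tau^g\cdot\nabla w\dx .
\]
The first identity and Poincar\'e's inequality give \eqref{eq:scattered}. The two
identities bound $\norm{\nabla w}_{L^2}^2$ by a multiple of either side of
\eqref{eq:equiv}, so \eqref{eq:equiv} follows from the triangle inequality. For
\eqref{eq:identity}, test the equation for $u_1^h$ with $u_\tau^g$ and the equation
for $u_\tau^g$ with $u_1^h$.
\end{proof}

The cost of localizing a potential is governed by the interior stability of the
Cauchy problem.

\begin{lemma}\label{lem:cauchy}
Let $K\subset\Omega$ and $K'\subset\Omega\setminus K$ be compact, and let
$\Omega\setminus K$ be connected. There exist $C>0$ and $\theta\in(0,1)$ such that
\[
\sup_{K'}|w|\leq C\norm w_{H^1(\Omega)}^{1-\theta}\norm w_{L^2(\Sigma)}^\theta
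\]
for all $w\in H^1(\Omega)$ that are harmonic in $\Omega\setminus K$ and fulfill
$\partial_\nu w=0$ on $\partial\Omega$.
\end{lemma}
\begin{proof}
This is the interior H\"older estimate of \cite{ARRV}, applied in a smooth subdomain
of $\Omega\setminus K$ that contains $K'$ and borders on $\Sigma$. The $H^{1/2}$-norm
of the Dirichlet data used there is controlled by interpolation, since elliptic
regularity gives $\norm w_{H^1(\partial\Omega)}\leq C\norm w_{H^1(\Omega)}$.
\end{proof}

\begin{lemma}\label{lem:locpot}
Let $K\subset\Omega$ be compact, let $\Omega\setminus K$ be connected, and let
$U\subseteq\Omega$ be an open neighborhood of $K$. There exist $C,\beta>0$ with the
following property. For each harmonic $v\in H^1(U)$ and each $\epsilon\in(0,1]$ there
is $h\in\Ld$ with
\[
\norm{\nabla(u_1^h-v)}_{L^2(K)}\leq C\epsilon\norm v_{H^1(U)},\qquad
\norm h\leq C\epsilon^{-\beta}\norm v_{H^1(U)}.
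\]
\end{lemma}
\begin{proof}
We use the duality argument of \cite{Gebauer,RulandSalo}. The operator
$T:\Ld\to L^2(K)^d$, $h\mapsto\nabla u_1^h|_K$, has the adjoint
$T^*\psi=w|_\Sigma$, where $w\in H^1(\Omega)$ has mean zero on $\Sigma$ and solves
\[
\int_\Omega\nabla w\cdot\nabla\phi\dx=\int_K\psi\cdot\nabla\phi\dx
\quad\text{for all }\phi\in H^1(\Omega).
\]
For $a,b>0$, the set $\{Th+r:\norm r_{L^2(K)}\leq a,\ \norm h\leq b\}$ is closed and
convex. By the Hahn--Banach theorem it contains $\nabla v|_K$ provided that
\begin{equation}\label{eq:dual}
\Bigl|\int_K\psi\cdot\nabla v\dx\Bigr|\leq a+b\norm w_{L^2(\Sigma)}
\quad\text{whenever }\norm\psi_{L^2(K)}=1 .
\end{equation}
Moreover, if $\tilde v\in C_c^\infty(\Omega)$ and $\nabla\tilde v=\nabla v$ on $K$,
then
\begin{equation}\label{eq:green}
\int_K\psi\cdot\nabla v\dx=-\int_\Omega w\,\Delta\tilde v\dx .
\end{equation}
Take $\tilde v=\chi v$ with a fixed $\chi\in C_c^\infty(U)$ that equals $1$ near $K$.
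Then $\Delta\tilde v$ is supported in a fixed compact subset of $\Omega\setminus K$.
Since $\norm w_{H^1(\Omega)}\leq C$, Lemma~\ref{lem:cauchy} bounds \eqref{eq:green} by
\[
C\norm v_{H^1(U)}\norm w_{L^2(\Sigma)}^\theta
\leq C\norm v_{H^1(U)}\bigl(\epsilon+\epsilon^{-(1-\theta)/\theta}
\norm w_{L^2(\Sigma)}\bigr).
\]
This is \eqref{eq:dual}, and the assertion follows with $\beta=(1-\theta)/\theta$.
\end{proof}

The energy $[\,\cdot\,]$ distinguishes between dipoles inside and outside of $D$.

\begin{lemma}\label{lem:dipole}
\begin{enumerate}[(a)]
\item If $z\in D$, then $|\langle\varphi_z,g\rangle|\leq C[g]$ for all $g\in\Ld$.
\item If $z\in\Omega\setminus\overline D$, then there are $\beta>0$ and currents
$h_\epsilon\in\Ld$, $0<\epsilon\leq1$, with
\[
[h_\epsilon]\leq C\epsilon,\qquad\norm{h_\epsilon}\leq C\epsilon^{-\beta},\qquad
\lim_{\epsilon\to0}\langle\varphi_z,h_\epsilon\rangle=1 .
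\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $|\kappa|^{-\epsilon}$ be integrable on a ball $B\subseteq D$ centered at $z$,
and set $p=2\epsilon/(1+\epsilon)$. Harmonic functions $f$ fulfill
$|f(z)|^p\leq C\int_B|f|^p\dx$ for every $p>0$, cf.\ \cite[Section~9]{FeffermanStein}.
With \eqref{eq:dipole} and H\"older's inequality we get
\[
|\langle\varphi_z,g\rangle|^p\leq C\int_B|\nabla u_1^g|^p\dx
\leq C[g]^p\Bigl(\int_B|\kappa|^{-\epsilon}\dx\Bigr)^{1-p/2}.
\]
(b) Let $B$ be a small ball centered at $z$. Apply Lemma~\ref{lem:locpot} with
$K=\overline D\cup\overline B$, $v=0$ near $\overline D$ and $v=e\cdot x$ near
$\overline B$. The limit follows from \eqref{eq:dipole} and the mean value property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}\label{sub:proofplane}

We first show that $|A-B|$ and $A+B$ are comparable if every vector can be split, at
a controlled cost, into a part that only $A$ sees and a part that only $B$ sees.

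\begin{lemma}\label{lem:abstract}
Let $A,B\geq0$ be compact operators on a real Hilbert space. Set $M=A-B$, $G=A+B$ and
$\norm g_G=\langle Gg,g\rangle^{1/2}$. Assume that there are $R>1$, $\rho\in(0,1)$
and $C>0$ such that for each vector $h$ and each $n\in\N_0$ there exists $h'$ with
\begin{equation}\label{eq:split}
\norm{h'}\leq CR^n\norm h,\qquad
\norm{A^{1/2}(h-h')}+\norm{B^{1/2}h'}\leq C\rho^n\norm h_G .
\end{equation}
Then $\langle|M|g,g\rangle\asymp\norm g_G^2$ for all $g$.
\end{lemma}
\begin{proof}
From the identity
\[
\langle Gg,h\rangle=\langle Mg,2h'-h\rangle+2\langle Ag,h-h'\rangle
+2\langle Bg,h'\rangle
\]
we obtain, for all $g$, $h$ and $n$,
\begin{equation}\label{eq:Ggh}
|\langle Gg,h\rangle|\leq CR^n\norm{Mg}\norm h+C\rho^n\norm g_G\norm h_G .
\end{equation}
With $h=g$ and a fixed large $n$ this gives $\norm g_G^2\leq C\norm{Mg}\norm g$.
Hence $G$ vanishes on the kernel of $M$. For $k\in\mathbb Z$, let $H_k$ be the span of
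the eigenvectors of $M$ whose eigenvalues fulfill $2^{-k-1}<|\mu|\leq2^{-k}$. On $H_k$
we have $\norm{Mg}\leq2^{-k}\norm g$, and thus $\norm g_G\leq C2^{-k/2}\norm g$.

Now let $g\in H_k$ and $h\in H_l$ with $k\geq l$. Then \eqref{eq:Ggh} yields
\[
|\langle Gg,h\rangle|\leq C\,2^{-(k+l)/2}
\bigl(R^n2^{-(k-l)/2}+\rho^n\bigr)\norm g\norm h .
\]
For the largest $n$ with $R^n\leq2^{(k-l)/4}$, the bracket is at most
$C2^{-\gamma(k-l)}$, where $\gamma>0$ only depends on $R$ and $\rho$. For an arbitrary
$g$ with components $g_k\in H_k$, the symmetry of $G$ and Young's convolution
inequality therefore give
\[
\norm g_G^2\leq C\sum_{k,l}2^{-\gamma|k-l|}\,2^{-k/2}\norm{g_k}\,2^{-l/2}\norm{g_l}
\leq C\sum_k2^{-k}\norm{g_k}^2\leq C\langle|M|g,g\rangle .
\]
For the converse, apply this to $\tilde g=\operatorname{sign}(M)g$. Since
$|\langle Mg,\tilde g\rangle|\leq\norm g_G\norm{\tilde g}_G$, we get
\[
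\langle|M|g,g\rangle=\langle Mg,\tilde g\rangle
\leq C\norm g_G\langle|M|\tilde g,\tilde g\rangle^{1/2}
=C\norm g_G\langle|M|g,g\rangle^{1/2}.
\]
\end{proof}

Localized potentials usually approximate one fixed function. For \eqref{eq:split} we
have to localize all background potentials with uniform bounds. In the plane this
can be done by multiplying their gradients with a holomorphic function.

\begin{lemma}\label{lem:multiplier}
Under the assumptions of Theorem~\ref{thm:plane} there exists $R>1$ such that for
each $h\in\Ld$ and $n\in\N_0$ there is $h_1\in\Ld$ with $\norm{h_1}\leq CR^n\norm h$
and, pointwise,
\[
|\nabla u_1^{h_1}|\leq(2/3)^n|\nabla u_1^h|\ \text{ in }D_+,\qquad
|\nabla(u_1^{h_1}-u_1^h)|\leq(2/3)^n|\nabla u_1^h|\ \text{ in }D_- .
\]
\end{lemma}
\begin{proof}
We identify $\R^2$ with $\mathbb C$. Let $\Psi$ map $\Omega$ conformally onto the
upper half of the unit disc, such that a subarc of $\Sigma$ corresponds to the
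semicircle. It extends continuously to $\overline\Omega$ and is real on
$\partial\Omega\setminus\Sigma$. The union of $\Psi(\overline D)$ and its mirror image
in the real axis has a connected complement. By Runge's theorem, there is a polynomial
$Q$ with $|Q|\leq\frac1{10}$ on $\Psi(\overline{D_+})$ and its mirror image, and
$|Q-1|\leq\frac1{10}$ on $\Psi(\overline{D_-})$ and its mirror image. Replacing
$Q(\zeta)$ by $\frac12(Q(\zeta)+\overline{Q(\bar\zeta)})$, we can assume that $Q$ has
real coefficients. Define
\[
q:=Q\circ\Psi,\qquad p_n:=\sum_{n/2<k\leq n}\binom nk q^k(1-q)^{n-k}.
\]
Then $p_n$ is holomorphic in $\Omega$, continuous on $\overline\Omega$, and real on
$\partial\Omega\setminus\Sigma$. It fulfills $|p_n|\leq R^n$ with
$R=1+\sup_\Omega(|q|+|1-q|)$. In $D_+$ we have
$|p_n|\leq2^n(11/100)^{n/2}\leq(2/3)^n$. In $D_-$ the same bound holds for $1-p_n$,
which is the corresponding sum over $k\leq n/2$.

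The complex gradient $f=(\partial_1-i\partial_2)u_1^h$ is holomorphic. Its boundary
values fulfill $\operatorname{Re}(f\nu)=h$ on $\Sigma$ and $\operatorname{Re}(f\nu)=0$
on $\partial\Omega\setminus\Sigma$. By the $L^2$-theory of the Neumann problem, $f$
lies in the Hardy--Smirnov space $E^2(\Omega)$, cf.\ \cite[Chapter~10]{Duren}, and
$\norm f_{L^2(\partial\Omega)}\leq C\norm h$. Hence $p_nf\in E^2(\Omega)$. As $\Omega$
is simply connected, $p_nf$ is the complex gradient of a harmonic function, whose
Neumann data is $\operatorname{Re}(p_nf\nu)\in L^2(\partial\Omega)$. This data has
mean zero, and it vanishes outside $\Sigma$ because $p_n$ is real there. So
$h_1:=\operatorname{Re}(p_nf\nu)|_\Sigma$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\tau:=1+\kappa_+$ and
\[
A:=\Lambda(\sigma)-\Lambda(\tau),\qquad B:=\Lambda(1)-\Lambda(\tau),
\]
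so that $M=A-B=\Lambda(\sigma)-\Lambda(1)$. Lemma~\ref{lem:mono} shows that
\begin{equation}\label{eq:AB}
\langle Ag,g\rangle\asymp\int_\Omega\kappa_-|\nabla u_\tau^g|^2\dx,\qquad
\langle Bg,g\rangle\asymp\int_\Omega\kappa_+|\nabla u_1^g|^2\dx .
\end{equation}
By \eqref{eq:scattered} we also have
\begin{equation}\label{eq:tauone}
\norm{u_\tau^g-u_1^g}_{H^1(\Omega)}\leq C\norm{B^{1/2}g}.
\end{equation}
Together, \eqref{eq:AB} and \eqref{eq:tauone} give $\norm g_G\asymp[g]$ for $G=A+B$.

We verify \eqref{eq:split} with $\rho=2/3$. Given $h$ and $n$, let $h_1$ be the
current from Lemma~\ref{lem:multiplier}. A second current will account for the field
that $D_+$ induces in $D_-$. Fix disjoint open neighborhoods $U_\pm\subset\Omega$ of
$\overline{D_\pm}$, and set $v=0$ in $U_+$ and $v=u_\tau^h-u_1^h$ in $U_-$. Then $v$
is harmonic in $U=U_+\cup U_-$, and $\norm v_{H^1(U)}\leq C[h]$ by \eqref{eq:tauone}.
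Lemma~\ref{lem:locpot} with $K=\overline D$ and $\epsilon=\rho^n$ yields $h_2$ with
\[
\norm{\nabla(u_1^{h_2}-v)}_{L^2(D)}\leq C\rho^n[h],\qquad
\norm{h_2}\leq C\rho^{-\beta n}\norm h .
\]
Let $h':=h_1+h_2$. It fulfills the first bound in \eqref{eq:split} after enlarging
$R$. Since $v=0$ in $D_+$, it follows from \eqref{eq:AB} that
$\norm{B^{1/2}h'}\leq C\rho^n[h]$. In $D_-$ we write
\[
u_\tau^{h}-u_\tau^{h'}=(u_1^h-u_1^{h_1})+(v-u_1^{h_2})-(u_\tau^{h'}-u_1^{h'}).
\]
The gradient of each of the three terms has norm at most $C\rho^n[h]$ in
$L^2(\kappa_-\dx)$. This follows from Lemma~\ref{lem:multiplier}, from the choice of
$h_2$, and from \eqref{eq:tauone} for $h'$, respectively. Hence
$\norm{A^{1/2}(h-h')}\leq C\rho^n[h]$, and Lemma~\ref{lem:abstract} proves
\eqref{eq:main}.

Finally, a vector $\varphi$ lies in $\Ran(|M|^{1/2})$ if and only if
$|\langle\varphi,g\rangle|\leq C\norm{|M|^{1/2}g}$ for all $g$. By \eqref{eq:main} this
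means $|\langle\varphi,g\rangle|\leq C[g]$. According to Lemma~\ref{lem:dipole}, this
bound holds for $\varphi_z$ if $z\in D$, and it fails if $z\notin\overline D$.
\end{proof}

\section{The range criterion in arbitrary dimension}\label{sec:general}

\subsection{Setting and main results}

Now let $d\geq2$, with no topological assumption on $\Omega$. As before,
$\sigma=1+\kappa$ has the inclusion $D$. We vary the strength of the less conductive
part and consider
\[
\sigma_t:=1+\kappa_+-t\kappa_-,\qquad M_t:=\Lambda(\sigma_t)-\Lambda(1),\qquad
t\in I:=\bigl(0,1/\norm{\kappa_-}_{L^\infty(\Omega)}\bigr),
\]
where $I=(0,\infty)$ if $\kappa_-=0$. All $\sigma_t$ have the same inclusion $D$, and
$\sigma_1=\sigma$. For fixed $t$, we denote the non-zero eigenvalues of $M_t$ by
$\mu_j$, ordered by decreasing modulus and repeated by multiplicity, and we denote
corresponding orthonormal eigenvectors by $g_j$.

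The first result makes no assumption on the sets where $\kappa$ is positive or
negative. They may touch, be nested, or be mixed on arbitrarily fine scales.

\begin{theorem}\label{thm:general}
There is a set $\mathcal E\subset I$ of Hausdorff dimension zero such that, for all
$t\in I\setminus\mathcal E$, the operator $M_t$ is injective and the following holds.
\begin{enumerate}[(a)]
\item If $z\in D$, then $\varphi_z\in\Ran(|M_t|^\alpha)$ for all $0<\alpha<1/2$.
\item If $z\in\Omega\setminus\overline D$, then $\varphi_z\notin\Ran(|M_t|^\alpha)$
for some $0<\alpha<1/2$.
\end{enumerate}
Equivalently, for $z\in\Omega\setminus\partial D$ and with $\log0=-\infty$,
\begin{equation}\label{eq:slope}
z\in D\quad\text{if and only if}\quad
\liminf_{j\to\infty}\frac{\log|\langle\varphi_z,g_j\rangle|^2}{\log|\mu_j|}\geq1 .
\end{equation}
\end{theorem}

For smooth separated inclusions the exponent $1/2$ is attained, so the Factorization
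Method is valid in its original form.

\begin{theorem}\label{thm:smooth}
Let the inclusion be separated, let $D_\pm$ have $C^\infty$-boundaries, and let
$\kappa|_{D_\pm}$ extend to $C^\infty$-functions without zeros on $\overline{D_\pm}$.
Then, for all $t\in I\setminus\mathcal E$ and $z\in\Omega\setminus\partial D$,
\[
z\in D\quad\text{if and only if}\quad\varphi_z\in\Ran\bigl(|M_t|^{1/2}\bigr).
\]
\end{theorem}

For instance, for every constant conductivity larger than $1$ in $D_+$, the criterion
\eqref{eq:FM} holds for all constant conductivities in $D_-$ from the interval $(0,1)$,
except for a set of dimension zero. Both theorems are proven in
subsection~\ref{sub:proofgeneral}.

\begin{remark}\label{rem:neutral}
\normalfont
The set $\mathcal E$ in Theorem~\ref{thm:general} and the separation in
Theorem~\ref{thm:plane} cannot be dropped. This is shown by the neutral inclusions of
Hashin and Shtrikman \cite{HashinShtrikman}. Let $\Omega\subset\R^2$ be the disc of
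radius $2$, $\Sigma=\partial\Omega$, and
\[
(\sigma,u)=\begin{cases}
\bigl(\frac12,\ \frac65\,e\cdot x\bigr)&\text{for }|x|^2<\frac59,\\[2pt]
\bigl(2,\ (\frac34+\frac1{4|x|^2})\,e\cdot x\bigr)&\text{for }\frac59<|x|^2<1,\\[2pt]
(1,\ e\cdot x)&\text{for }|x|>1 .
\end{cases}
\]
Then $u$ solves \eqref{eq:EIT}, so $g=e\cdot\nu$ lies in the kernel of
$\Lambda(\sigma)-\Lambda(1)$. Since $\langle\varphi_z,g\rangle=1$ for all $z$, no point
passes the range test.
\end{remark}

\subsection{Eigenvalue decay, rank-one perturbations, and smooth potentials}

We need three auxiliary results. The first one bounds the number of eigenvalues above
a given level.

\begin{lemma}\label{lem:decay}
Uniformly for $t$ in compact subsets of $I$, we have
$|\mu_j|\leq C\exp(-cj^{1/d})$. Consequently, the functions
\[
\Theta_n(t):=\tr\arctan(e^nM_t)=\sum_j\arctan(e^n\mu_j),\qquad n\in\N,
\]
where $e^n=\exp(n)$, fulfill $|\Theta_n(t)|\leq Cn^d$.
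\end{lemma}
\begin{proof}
Cover $\overline D$ by finitely many balls $B_r(x_i)$ with $B_{2r}(x_i)\subset\Omega$.
The requirement that $\nabla u_1^g$ vanishes to order $m$ at all $x_i$ imposes at most
$Cm^d$ linear conditions on $g$. For such $g$, expansion in homogeneous harmonic
polynomials shows that
\[
\norm{\nabla u_1^g}_{L^2(B_r(x_i))}\leq2^{-m}\norm{\nabla u_1^g}_{L^2(B_{2r}(x_i))}.
\]
By Lemma~\ref{lem:energy}, it follows that
$|\langle M_tg,g\rangle|\leq C4^{-m}\norm g^2$. The min-max principle, applied to
$\pm M_t$, gives the first assertion. For the second one, bound the terms with
$cj^{1/d}\leq2n$ by $\pi/2$ and the remaining terms by $C\exp(-\frac c2j^{1/d})$.
\end{proof}

By the min-max principle, $X\leq Y$ implies $\tr\arctan X\leq\tr\arctan Y$ for
self-adjoint trace class operators. The next lemma says that if this trace reacts only
weakly to a rank-one perturbation $\psi\otimes\psi=\langle\psi,\cdot\rangle\psi$, then
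$\psi$ has only small components along the eigenvectors with small eigenvalues.

\begin{lemma}\label{lem:rankone}
Let $M$ be a self-adjoint trace class operator on a real Hilbert space, let $\psi$ be a
vector, and let $s,\eta>0$. Assume that
\[
\tr\arctan\frac{M+\eta\,\psi\otimes\psi}s-\tr\arctan\frac{M-\eta\,\psi\otimes\psi}s
<\frac\pi2 .
\]
Then each unit vector $g$ with $Mg=\mu g$ fulfills
$\langle\psi,g\rangle^2\leq(\mu^2+s^2)/(s\eta)$.
\end{lemma}
\begin{proof}
We can assume $\psi\neq0$. We complexify the space and set
$m=\langle(M-is)^{-1}\psi,\psi\rangle$, so that $\operatorname{Im}m>0$. Let
$M(r)=M+r\,\psi\otimes\psi$. The formula
$\frac{\mathrm d}{\mathrm dr}\tr f(M(r))=\langle f'(M(r))\psi,\psi\rangle$ holds for
polynomials with $f(0)=0$. It extends to all $f\in C^1$ with $f(0)=0$ by uniform
approximation of $f'$. With the resolvent identity we obtain
\[
\frac{\mathrm d}{\mathrm dr}\tr\arctan\frac{M(r)}s
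=\operatorname{Im}\langle(M(r)-is)^{-1}\psi,\psi\rangle
=\operatorname{Im}\frac1{r+1/m}.
\]
The integral of the right hand side over $[-\eta,\eta]$ is the angle under which this
interval is seen from the point $-1/m$ of the upper half plane. By Thales' theorem,
this angle is less than $\pi/2$ only if $|1/m|>\eta$. Hence
\[
\frac{s\,\langle\psi,g\rangle^2}{\mu^2+s^2}
\leq\langle s(M^2+s^2)^{-1}\psi,\psi\rangle=\operatorname{Im}m<\frac1\eta .
\]
\end{proof}

The third result is a version of Lemma~\ref{lem:locpot} for harmonic functions that
are smooth up to $\partial D$ but do not extend beyond it.

\begin{lemma}\label{lem:smoothrunge}
Let $D$ have a $C^\infty$-boundary, let $v\in C^\infty(\overline D)$ be harmonic in $D$,
and let $N\in\N$. There is $C>0$ such that for each $\lambda\geq1$ there exists
$h\in\Ld$ with
\[
\norm{\nabla(u_1^h-v)}_{L^2(D)}\leq C\lambda^{-N},\qquad\norm h\leq C\exp(\lambda).
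\]
\end{lemma}
\begin{proof}
We verify \eqref{eq:dual} for $K=\overline D$. Let $\norm\psi_{L^2(K)}=1$, and let $w$ be
as in the proof of Lemma~\ref{lem:locpot}. There is a constant $C_0$ such that
$W:=w/C_0$ fulfills $\norm W_{H^1(\Omega)}\leq1$ and
$\delta:=\norm W_{L^2(\Sigma)}\leq1$. If $\delta>\exp(-\lambda)$, the left hand side of
\eqref{eq:dual} is at most $\norm{\nabla v}_{L^2(D)}\leq C\exp(\lambda)\delta$. It
remains to bound it by $C\lambda^{-N}$ when $\delta\leq\exp(-\lambda)$.

Let $\nu$ also denote the outer normal of $D$. Choose $r_0>0$ such that, for all
$y\in\partial D$ and $r\leq2r_0$, the ball $B_r(y+r\nu(y))$ lies in
$\Omega\setminus\overline D$. For $x=y+r\nu(y)$ with $0<r\leq r_0$, set
\[
r_k=(3/2)^kr,\qquad x_k=y+r_k\nu(y),\qquad b_k=\norm W_{L^2(B_{r_k/4}(x_k))},
\]
and let $m$ be the first index with $r_m>r_0$. Expansion in homogeneous harmonic
polynomials and the Cauchy--Schwarz inequality give the three balls inequality
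\[
\norm W_{L^2(B_{r_k/2}(x_k))}^2\leq b_k\norm W_{L^2(B_{r_k}(x_k))}\leq b_k,
\qquad k\leq m .
\]
Since $B_{r_k/4}(x_k)\subseteq B_{r_{k+1}/2}(x_{k+1})$, we get $b_k\leq b_{k+1}^{1/2}$ for
$k<m$. The last ball lies in a fixed compact subset of $\Omega\setminus\overline D$, so
$b_m\leq C\delta^\theta$ by Lemma~\ref{lem:cauchy}. As
$2^{-m}\geq(r/r_m)^2\geq cr^2$, the mean value property yields
\[
|W(x)|\leq Cr^{-d/2}b_0\leq Cr^{-d/2}\exp(-cr^2\lambda).
\]
Now extend $v$ to $\tilde v\in C_c^\infty(\Omega)$, supported within distance $r_0$ of
$D$. The smooth function $\Delta\tilde v$ vanishes on $\overline D$, so
$|\Delta\tilde v(x)|\leq Cr^{2N+d/2}$. Therefore \eqref{eq:green} is bounded by
$C\sup_{r>0}r^{2N}\exp(-cr^2\lambda)\leq C\lambda^{-N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general} and Theorem \ref{thm:smooth}}
\label{sub:proofgeneral}

The main step is to show that, for most $t$, the two types of inclusions cannot cancel
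each other on an eigenvector. A strong cancellation would make the spectrum of $M_t$
move fast with $t$. By monotonicity it moves in only one direction, so this can only
happen for few $t$. We write $\ell_j:=1+\bigl|\log|\mu_j|\bigr|$, and note that
$\ell_j\geq cj^{1/d}$ by Lemma~\ref{lem:decay}.

\begin{lemma}\label{lem:nocancel}
There is a set $\mathcal E\subset I$ of Hausdorff dimension zero with the following
property. For each $t\in I\setminus\mathcal E$, the operator $M_t$ is injective, and there
are $a,C>0$ such that
\begin{equation}\label{eq:nocancel}
[g_j]^2\leq C|\mu_j|\,\ell_j^{\,a}\quad\text{for all }j\in\N .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to construct $\mathcal E$ inside a given compact interval $J\subset I$, since
$I$ is a countable union of such intervals. By Lemma~\ref{lem:mono}, $M_t$ is
non-decreasing in $t$, and hence so is $\Theta_n(t)$. For $a\in\N$ and $n$ so large that
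the $n^{-1}$-neighborhood of $J$ lies in a fixed compact subset of $I$, define
\[
\mathcal B_{a,n}:=\bigl\{t\in J:\ \Theta_n(t+n^{-a})-\Theta_n(t-n^{-a})\geq\pi/2\bigr\}.
\]
By Lemma~\ref{lem:decay}, this set contains at most $Cn^d$ points with mutual distances
larger than $2n^{-a}$. It is thus covered by $Cn^d$ intervals of length $4n^{-a}$. The
series $\sum_nn^{d-ap}$ converges for $p>(d+1)/a$, so the set of all $t$ that belong to
$\mathcal B_{a,n}$ for infinitely many $n$ has Hausdorff dimension at most $(d+1)/a$. We
let $\mathcal E$ be the intersection of these sets over all $a\in\N$. It has dimension zero.

Let $t\in J\setminus\mathcal E$. Then there is $a$ with $t\notin\mathcal B_{a,n}$ for all
large $n$. Define the operator $G_t\geq0$ by
\[
\langle G_tg,g\rangle=\int_\Omega\kappa_-|\nabla u_{\sigma_t}^g|^2\dx .
\]
The two inequalities of Lemma~\ref{lem:mono}, both with $\sigma_t$ in the role of
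$\sigma_2$, show that for all small $r>0$
\begin{equation}\label{eq:bothways}
M_{t+r}\geq M_t+crG_t,\qquad M_{t-r}\leq M_t-crG_t .
\end{equation}
Let $g$ be a unit vector with $M_tg=\mu g$, where $\mu=0$ is allowed, and let
$\gamma:=\langle G_tg,g\rangle$. If $\gamma>0$, set $\psi:=\gamma^{-1/2}G_tg$. Then
$\langle\psi,g\rangle^2=\gamma$, and $\psi\otimes\psi\leq G_t$ by the Cauchy--Schwarz
inequality. By \eqref{eq:bothways} and $t\notin\mathcal B_{a,n}$, we can apply
Lemma~\ref{lem:rankone} with $s=\exp(-n)$ and $\eta=cn^{-a}$. This gives
\begin{equation}\label{eq:gamma}
\gamma\leq Cn^a\bigl(\mu^2\exp(n)+\exp(-n)\bigr)\quad\text{for all }n\geq n_0,
\end{equation}
with $C$ and $n_0$ independent of $g$. Trivially, \eqref{eq:gamma} also holds if $\gamma=0$.

To control the more conductive part, we use Lemma~\ref{lem:mono} once more:
\[
\int_\Omega\kappa_+|\nabla u_{\sigma_t}^g|^2\dx-t\gamma
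=\int_\Omega(\sigma_t-1)|\nabla u_{\sigma_t}^g|^2\dx
\leq-\langle M_tg,g\rangle=-\mu .
\]
With \eqref{eq:equiv} it follows that $[g]^2\leq C(|\mu|+\gamma)$.

If $\mu=0$, then $n\to\infty$ in \eqref{eq:gamma} gives $\gamma=0$ and thus $[g]=0$, which is
impossible. So $M_t$ is injective. For $\mu=\mu_j$ and large $j$, we use \eqref{eq:gamma}
with $n=\lceil\ell_j\rceil$ and obtain \eqref{eq:nocancel}. The finitely many remaining $j$
only affect the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $t\in I\setminus\mathcal E$. The $g_j$ form an orthonormal basis of $\Ld$, so that
\begin{equation}\label{eq:picard}
\varphi\in\Ran(|M_t|^\alpha)\quad\text{if and only if}\quad
\sum_j\frac{\langle\varphi,g_j\rangle^2}{|\mu_j|^{2\alpha}}<\infty .
\end{equation}
By Lemma~\ref{lem:decay}, the series $\sum_j|\mu_j|^p\ell_j^{\,a}$ converges for all $p>0$.

(a) For $z\in D$, Lemma~\ref{lem:dipole}(a) and \eqref{eq:nocancel} give
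$\langle\varphi_z,g_j\rangle^2\leq C|\mu_j|\ell_j^{\,a}$. Hence the series in
\eqref{eq:picard} converges for $\alpha<1/2$.

(b) For $z\in\Omega\setminus\overline D$, let $h_\epsilon$ be the localized potentials from
Lemma~\ref{lem:dipole}(b). We have two bounds for their Fourier coefficients. The first is
$|\langle h_\epsilon,g_j\rangle|\leq C\epsilon^{-\beta}$. The second follows from
Lemma~\ref{lem:energy} and \eqref{eq:nocancel}:
\[
|\langle h_\epsilon,g_j\rangle|=\frac{|\langle M_th_\epsilon,g_j\rangle|}{|\mu_j|}
\leq C\frac{[h_\epsilon][g_j]}{|\mu_j|}\leq C\epsilon\,|\mu_j|^{-1/2}\ell_j^{\,a/2}.
\]
Their geometric mean with the weights $\omega=1/(2+2\beta)$ and $1-\omega$ yields
\[
|\langle h_\epsilon,g_j\rangle|\leq C\epsilon^{1/2}|\mu_j|^{-(1-\omega)/2}\ell_j^{\,a/2}.
\]
Let $(1-\omega)/2<\alpha<1/2$, and assume that $\varphi_z\in\Ran(|M_t|^\alpha)$. Then
$|\langle\varphi_z,g_j\rangle|\leq C|\mu_j|^\alpha$, and therefore
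\[
|\langle\varphi_z,h_\epsilon\rangle|
\leq C\epsilon^{1/2}\sum_j|\mu_j|^{\alpha-(1-\omega)/2}\ell_j^{\,a/2}\to0
\quad\text{for }\epsilon\to0 .
\]
This contradicts $\langle\varphi_z,h_\epsilon\rangle\to1$.

Since $\sum_j|\mu_j|^p<\infty$ for all $p>0$, the series in \eqref{eq:picard} converges for
all $\alpha<1/2$ if and only if $|\langle\varphi,g_j\rangle|=O(|\mu_j|^\alpha)$ for all
$\alpha<1/2$. This shows \eqref{eq:slope}.
\end{proof}

To reach the exponent $1/2$, we have to compensate the logarithmic factor in
\eqref{eq:nocancel}. We do so by representing the dipole through a smooth harmonic function.

\begin{lemma}\label{lem:itp}
Under the assumptions of Theorem~\ref{thm:smooth}, let $t\in I$ and $z\in D$. Then there is
a harmonic function $v\in C^\infty(\overline D)$ with
\[
\langle\varphi_z,g\rangle=-\int_D(\sigma_t-1)\nabla v\cdot\nabla u_{\sigma_t}^g\dx
\quad\text{for all }g\in\Ld .
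\]
\end{lemma}
\begin{proof}
Let $N_{\sigma_t}$ and $N_1$ be the Dirichlet-to-Neumann operators of $D$ for the
conductivities $\sigma_t$ and $1$. They are self-adjoint pseudodifferential operators of
order one on $\partial D$, with principal symbols $\sigma_t|\xi|$ and $|\xi|$, cf.\
\cite{LeeUhlmann}. Hence $N_{\sigma_t}-N_1$ is elliptic. Both operators act separately on
each component of $D$. By Dirichlet's principle,
$N_{\sigma_t}\geq(\min_{\overline{D_+}}\sigma_t)N_1$ on $\partial D_+$ and
$N_{\sigma_t}\leq(\max_{\overline{D_-}}\sigma_t)N_1$ on $\partial D_-$. So the kernel of
$N_{\sigma_t}-N_1$ consists of the functions that are constant on the boundary of each
component.

The smooth function $\partial_\nu\Phi_z-N_{\sigma_t}(\Phi_z|_{\partial D})$ is orthogonal to
this kernel, because a dipole has no net flux. Thus there is $f\in C^\infty(\partial D)$ with
\[
(N_{\sigma_t}-N_1)f=\partial_\nu\Phi_z-N_{\sigma_t}(\Phi_z|_{\partial D}).
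\]
Let $v$ be the harmonic extension of $f$ to $D$, and let $w$ solve
$\nabla\cdot(\sigma_t\nabla w)=0$ in $D$ with $w=f+\Phi_z$ on $\partial D$. Then
\[
w-v=\Phi_z,\qquad\sigma_t\partial_\nu w-\partial_\nu v=\partial_\nu\Phi_z
\qquad\text{on }\partial D .
\]
The function $V$ that equals $w-v$ in $D$ and $\Phi_z$ outside $D$ lies in $H^1(\Omega)$.
For all $\phi\in H^1(\Omega)$, Green's formula gives
\begin{align*}
\int_\Omega\sigma_t\nabla V\cdot\nabla\phi\dx
&=\int_{\partial D}(\sigma_t\partial_\nu w-\partial_\nu\Phi_z)\phi\dx[s]
-\int_D\sigma_t\nabla v\cdot\nabla\phi\dx\\
&=-\int_D(\sigma_t-1)\nabla v\cdot\nabla\phi\dx .
\end{align*}
For $\phi=u_{\sigma_t}^g$, the left hand side equals $\langle\varphi_z,g\rangle$ by
\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $t\in I\setminus\mathcal E$. If $z\notin\overline D$, then
$\varphi_z\notin\Ran(|M_t|^{1/2})$ by Theorem~\ref{thm:general}(b), since
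$\Ran(|M_t|^{1/2})\subseteq\Ran(|M_t|^\alpha)$ for $\alpha<1/2$.

Let $z\in D$, and let $v$ be the function from Lemma~\ref{lem:itp}. By \eqref{eq:identity},
we have for every $h\in\Ld$
\[
\langle\varphi_z,g_j\rangle=\mu_j\langle h,g_j\rangle
-\int_D(\sigma_t-1)\nabla(v-u_1^h)\cdot\nabla u_{\sigma_t}^{g_j}\dx .
\]
Fix $N$ with $2N-a>d$. For large $j$, choose $h$ according to Lemma~\ref{lem:smoothrunge}
with $\lambda=\ell_j/4$, so that $\norm h\leq C|\mu_j|^{-1/4}$. Using \eqref{eq:equiv} and
\eqref{eq:nocancel}, we obtain
\[
|\langle\varphi_z,g_j\rangle|\leq C|\mu_j|^{3/4}+C\ell_j^{-N}[g_j]
\leq C|\mu_j|^{1/2}\bigl(|\mu_j|^{1/4}+\ell_j^{\,a/2-N}\bigr).
\]
By Lemma~\ref{lem:decay} and $\ell_j\geq cj^{1/d}$, the last bracket is square summable.
Hence $\varphi_z\in\Ran(|M_t|^{1/2})$ by \eqref{eq:picard}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella.
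The stability for the Cauchy problem for elliptic equations.
\emph{Inverse Problems} 25:123004, 2009.

\bibitem{AMN} P.~Auscher, A.~McIntosh and A.~Nahmod.
Holomorphic functional calculi of operators, quadratic estimates and interpolation.
\emph{Indiana Univ. Math. J.} 46:375--403, 1997.

\bibitem{Beals} R.~Beals.
Indefinite Sturm--Liouville problems and half-range completeness.
\emph{J. Differential Equations} 56:391--407, 1985.

\bibitem{Bruehl} M.~Br\"uhl.
Explicit characterization of inclusions in electrical impedance tomography.
\emph{SIAM J. Math. Anal.} 32:1327--1341, 2001.

\bibitem{BruehlHanke} M.~Br\"uhl and M.~Hanke.
Numerical implementation of two noniterative methods for locating inclusions by
impedance tomography. \emph{Inverse Problems} 16:1029--1042, 2000.

\bibitem{Curgus} B.~\'Curgus.
On the regularity of the critical point infinity of definitizable operators.
\emph{Integral Equations Operator Theory} 8:462--488, 1985.

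\bibitem{Duren} P.~L. Duren.
\emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{FeffermanStein} C.~Fefferman and E.~M. Stein.
$H^p$ spaces of several variables. \emph{Acta Math.} 129:137--193, 1972.

\bibitem{GJZ} H.~Garde, D.~Johansson and T.~Zacharopoulos.
Reconstruction of non-self-adjoint anisotropic and complex inclusions in the
Calder\'on problem. arXiv:2605.05021, 2026.

\bibitem{GardeStaboulis} H.~Garde and S.~Staboulis.
The regularized monotonicity method: detecting irregular indefinite inclusions.
\emph{Inverse Probl. Imaging} 13:93--116, 2019.

\bibitem{Gebauer} B.~Gebauer.
Localized potentials in electrical impedance tomography.
\emph{Inverse Probl. Imaging} 2:251--269, 2008.

\bibitem{GebauerHyvonen} B.~Gebauer and N.~Hyv\"onen.
Factorization method and irregular inclusions in electrical impedance tomography.
\emph{Inverse Problems} 23:2159--2170, 2007.

\bibitem{GrinbergKirsch} N.~Grinberg and A.~Kirsch.
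The factorization method for obstacles with a-priori separated sound-soft and
sound-hard parts. \emph{Math. Comput. Simulation} 66:267--279, 2004.

\bibitem{HarrachFM} B.~Harrach.
Recent progress on the factorization method for electrical impedance tomography.
\emph{Comput. Math. Methods Med.} 2013:425184, 2013.

\bibitem{HarrachLip} B.~Harrach.
Uniqueness and Lipschitz stability in electrical impedance tomography with finitely
many electrodes. \emph{Inverse Problems} 35:024005, 2019.

\bibitem{HarrachUllrich} B.~Harrach and M.~Ullrich.
Monotonicity-based shape reconstruction in electrical impedance tomography.
\emph{SIAM J. Math. Anal.} 45:3382--3403, 2013.

\bibitem{HashinShtrikman} Z.~Hashin and S.~Shtrikman.
A variational approach to the theory of the effective magnetic permeability of
multiphase materials. \emph{J. Appl. Phys.} 33:3125--3131, 1962.

\bibitem{Ikehata} M.~Ikehata.
Size estimation of inclusion. \emph{J. Inverse Ill-Posed Probl.} 6:127--140, 1998.

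\bibitem{KangSeoSheen} H.~Kang, J.~K. Seo and D.~Sheen.
The inverse conductivity problem with one measurement: stability and estimation of
size. \emph{SIAM J. Math. Anal.} 28:1389--1405, 1997.

\bibitem{Kirsch} A.~Kirsch.
Characterization of the shape of a scattering obstacle using the spectral data of the
far field operator. \emph{Inverse Problems} 14:1489--1512, 1998.

\bibitem{KirschGrinberg} A.~Kirsch and N.~Grinberg.
\emph{The Factorization Method for Inverse Problems}. Oxford University Press, 2008.

\bibitem{LeeUhlmann} J.~M. Lee and G.~Uhlmann.
Determining anisotropic real-analytic conductivities by boundary measurements.
\emph{Comm. Pure Appl. Math.} 42:1097--1112, 1989.

\bibitem{RulandSalo} A.~R\"uland and M.~Salo.
Quantitative Runge approximation and inverse problems.
\emph{Int. Math. Res. Not.} 2019(20):6216--6234, 2019.

\bibitem{Schmitt} S.~Schmitt.
The factorization method for EIT in the case of mixed inclusions.
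\emph{Inverse Problems} 25:065012, 2009.

\bibitem{SimonWolff} B.~Simon and T.~Wolff.
Singular continuous spectrum under rank one perturbations and localization for random
Hamiltonians. \emph{Comm. Pure Appl. Math.} 39:75--90, 1986.

\bibitem{Wegner} F.~Wegner.
Bounds on the density of states in disordered systems.
\emph{Z. Phys. B} 44:9--15, 1981.

\end{thebibliography}
\end{document}
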